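\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\HFhat}{\widehat{HF}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Fractional Dehn twists and the blow-up formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hedden and Mark, with their constant. The theorem says that the Heegaard Floer homology of a closed $3$-manifold controls two quantities attached to an open book with connected binding: the number of boundary twists needed to make it tight, and its fractional Dehn twist coefficient. The original proof rests on a surgery triangle with coefficients in the group algebra of a cyclic group. We use the ordinary triangle once, and let the blow-up formula supply one further dimension of Floer homology for each twist.
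\end{abstract}

\maketitle

\section{Introduction}

Let $(S,\phi)$ be an open book with connected binding for a closed, connected, oriented $3$-manifold $Y$, and let $t_\partial$ be the right-handed Dehn twist along the boundary of the page. The fractional Dehn twist coefficient $\tau(\phi)\in\Q$ records how far $\phi$ turns about $\partial S$ relative to its Nielsen--Thurston representative. It originates in work of Gabai and Oertel \cite{GO}, and it satisfies \cite{Malyutin,KR}
\begin{equation}\label{tauprops}
\tau(\phi\circ t_\partial)=\tau(\phi)+1,\qquad \tau(\phi^{-1})=-\tau(\phi).
\end{equation}
Honda, Kazez, and Mati\'c showed that $\tau(\phi)\geq 0$ whenever the open book supports a tight contact structure \cite[Theorem 1.1 and Propositions 3.1, 3.2]{HKM}.

For open books of $S^3$ one has $|\tau(\phi)|\leq 1/2$, by work of Gabai and of Kazez and Roberts (see \cite{KR}). Hedden and Mark \cite{HM} found a bound valid in every $3$-manifold. Take Floer homology over $\F=\Z/2\Z$, and put
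\[
N_Y=\tfrac12\big(\dim_\F\HFhat(Y)-|\mathrm{Tor}\,H_1(Y;\Z)|\big).
\]

\begin{thm}[Hedden--Mark]\label{thm1}
Every open book $(S,\phi)$ for $Y$ with connected binding has $|\tau(\phi)|\leq N_Y+1$.
\end{thm}

They deduce this from a statement about contact structures.

\begin{thm}[Hedden--Mark]\label{thm2}
Let $(S,\phi)$ be an open book for $Y$ with connected binding. For every integer $n>N_Y$, the contact structure $\xi_n$ supported by $(S,\phi\circ t_\partial^{\,n})$ is tight.
\end{thm}

The purpose of this note is to prove both theorems more simply, with no restriction on $Y$ or on the genus of the page.

Ozsv\'ath and Szab\'o treated the case of vanishing reduced Floer homology, where one twist suffices, by means of the ordinary surgery triangle \cite[Theorem 1.6]{Contact}. Hedden and Mark add all $n$ twists at once. For this they construct an exact triangle with coefficients in $\F[\Z/n\Z]$, by counting holomorphic triangles, quadrilaterals and pentagons. They then compare its maps with cobordism maps, and work with a contact invariant over arbitrary coefficient modules. Binns and Hubbard \cite{BH} have recently obtained a similar, though not identical, bound on $\tau$. Their treatment of connected bindings uses the immersed curve form of bordered Floer homology and the work of Baldwin, Ni, and Sivek \cite{BNS}.

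We need none of these tools, because we remove the twists one at a time. If $\xi_n$ is overtwisted, the argument of Ozsv\'ath and Szab\'o gives a nonzero map from the Floer homology of the manifold with $n-1$ twists to a field of power series in a variable $T$. Its image is a finite-dimensional $\F$-subspace $I$. By the blow-up formula, removing one more twist replaces $I$ by a subspace containing a shifted copy of $I+TI$, which is strictly larger. On reaching $Y$ we have gained $n$ dimensions.

As far as we know this growth argument is new, but its ingredients are not. The use of the cokernel of $U$, the final rank count, and the passage from Theorem \ref{thm2} to Theorem \ref{thm1} are taken from \cite{HM}. The exceptional sphere that we blow down is familiar from proofs of the surgery triangle \cite{KMOS}, and Baldwin and Sivek use it to compare maps in successive triangles in instanton homology \cite{BS}. The knot Floer argument is modeled on the large surgery formula \cite{Knots,Rasmussen}.

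Section \ref{proofsec} proves the two theorems, apart from one lemma on the untwisted contact invariant. That lemma is proved in Section \ref{knotsec}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofsec}

If $S$ is a disk, then $\tau(\phi)=0$ and each $\xi_n$ is the standard structure on $S^3$. We therefore assume that $S$ has genus $g\geq1$.

Let $K$ be the binding. The contact structure $\xi_k$ lives on $Y_{-1/k}(K)$. For $k\geq0$ write
\[
M_k=-Y_{-1/k}(K),\qquad Z=-Y_0(K),
\]
so that $M_0=-Y$. These manifolds are Dehn fillings of a common knot exterior $M^\circ$. If $K_k\subset M_k$ is the binding, then $Z$ and $M_{k+1}$ are the $0$- and $(+1)$-surgeries on $K_k$. We thus have the $2$-handle cobordisms of a surgery triangle,
\[
M_k\xrightarrow{\ P_k\ }Z\xrightarrow{\ Q_{k+1}\ }M_{k+1}\xrightarrow{\ X_k\ }M_k .
\]
We also write $Q_0\colon Z\to M_0$ for the analogous cobordism. Below we associate maps $G_k$ and $F_k$ to $P_k$ and $Q_k$. The argument has three steps.
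\begin{enumerate}
\item Blowing down a sphere relates $G_k$ to $G_{k+1}$, and $F_k$ to $F_{k+1}$.
\item If $\xi_n$ is overtwisted then $F_n=0$, so $G_{n-1}\neq0$ by exactness.
\item The images of $G_{n-1},\dots,G_0$ then have strictly increasing dimensions over $\F$, and the last is at most $N_Y$.
\end{enumerate}

\subsection{The Cobordism Maps}\label{mapsec}
Let $\Lambda$ be the Novikov field over $\F$ in the variable $T$. Write $\doteq$ for equality up to a factor $T^r$ with $r$ real. Suppose that $W$ is a cobordism with a closed $2$-form $\omega$, and that $\fS$ is a finite set of \spinc\ structures on $W$ which agree on $\partial W$. There is then a $\Lambda[U]$-linear map $\Phi_{W,\fS}$ between the $\omega$-twisted groups $HF^+(\,\cdot\,;\Lambda_\omega)$ of the two ends, well defined up to $\doteq$. At an end where $\omega$ vanishes, the group is $HF^+\otimes_\F\Lambda$. We use the following standard properties; for the first two see \cite[Section 3.1]{Genus} and \cite[Section 3]{JZ}.

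\begin{itemize}
\item[(a)] Up to $\doteq$, the map is unchanged by adding to $\omega$ the differential of a $1$-form that vanishes near $\partial W$. Moreover $\Phi_{W_2,\fS_2}\Phi_{W_1,\fS_1}\doteq\Phi_{W_1\cup W_2,\fS}$, where $\fS$ consists of the structures restricting into $\fS_1$ and $\fS_2$.
\item[(b)] If $\omega$ vanishes near $\partial W$ and $\ft_0\in\fS$, then
\[
\Phi_{W,\fS}\doteq\sum_{\ft\in\fS}T^{\langle(\ft-\ft_0)\cup[\omega],\,[W,\partial W]\rangle}F^+_{W,\ft},
\]
where $F^+_{W,\ft}$ is the untwisted map.
\item[(c)] (Blow-up formula \cite[Theorem 3.7]{Four}.) If $W=([0,1]\times M)\#\CPbar$, and $c_1(\ft)$ evaluates to $\pm1$ on the exceptional sphere, then $F^+_{W,\ft}$ is the identity.
\end{itemize}

The manifold $Z$ fibers over the circle, with fiber the capped page $\Shat$. The core $\eta$ of its filling solid torus meets $\Shat$ once. Each of $P_k$ and $Q_k$ is obtained from $Z$ by attaching a $2$-handle along $\eta$, so restriction to $Z$ is an isomorphism on $H^2$. Fix a closed form $\omega$ on $Z$ dual to $\eta$, with $\int_{\Shat}\omega=1$. Extend it over each $P_k$ and $Q_k$ as a form dual to the core disk of this handle, vanishing near $M_k$. On $X_k$ take $\omega=0$. We need two more known facts.

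\begin{itemize}
\item[(d)] (Surgery triangle \cite[Theorem 3.1]{AP}.) The maps induced by $P_k$ and $Q_{k+1}$, summed over all \spinc\ structures, form an exact sequence
\[
HF^+(M_k)\otimes\Lambda\longrightarrow HF^+(Z;\Lambda_\omega)\longrightarrow HF^+(M_{k+1})\otimes\Lambda .
\]
\item[(e)] There is a \spinc\ structure $\s$ on $Z$ with $\langle c_1(\s),[\Shat]\rangle=2g-2$ and $HF^+(Z,\s;\Lambda_\omega)\cong\Lambda$. For $g>1$ this is the twisted form of \cite[Theorem 5.2]{Symp}; see \cite[Section 4]{Genus} and \cite{Lekili}. For $g=1$ it is the main theorem of \cite{AP}.
\end{itemize}
The arguments of \cite{AP} apply unchanged over $\F$. The forms used there in (d) are dual to $[0,1]\times\eta'$, for a push-off $\eta'\subset M^\circ$ of $\eta$. They are cohomologous to ours, since they restrict to the same class on $Z$.

Identify $HF^+(Z,\s;\Lambda_\omega)$ with $\Lambda$. On this line $U$ is linear and nilpotent, hence zero. Since $K_k$ is null-homologous, a \spinc\ structure on $M_k$ is determined by its restriction to $M^\circ$. So the unique extensions of $\s$ over $P_k$ and $Q_k$ restrict to the same structure $\s_k$ on $M_k$. Put $V_k=HF^+(M_k,\s_k)$, and fix representatives
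\[
G_k\colon V_k\otimes\Lambda\to\Lambda,\qquad F_k\colon\Lambda\to V_k\otimes\Lambda
\]
of the maps that these extensions induce.

Finally, the page caps off in $X_k$ to a surface $\Shat_k$ of square $-1$. The extensions of $\s_{k+1}$ over $X_k$ all restrict to $\s_k$, and they are classified by the odd integer $\langle c_1,[\Shat_k]\rangle$. Let $\fu_a$ and $\fu_b$ be those for which this integer is $2g-3$ and $2g-1$, respectively. They induce \emph{untwisted} maps
\[
a_k,\,b_k\colon V_{k+1}\to V_k .
\]
We extend $\F$-linear maps over $\Lambda$ without changing notation.

\subsection{The Argument}

\begin{lemma}\label{blowlemma}
For each $k\geq0$ there are real numbers $p,q,p',q'$ with $|p-q|=|p'-q'|=1$ such that
\begin{align*}
G_ka_k&=T^{p}G_{k+1}, & G_kb_k&=T^{q}G_{k+1},\\
a_kF_{k+1}&=T^{p'}F_k, & b_kF_{k+1}&=T^{q'}F_k .
\end{align*}
\end{lemma}

\begin{proof}
The cobordism $W=X_k\cup P_k$ from $M_{k+1}$ to $Z$ is given by attaching $(-1)$-framed handles along $K_{k+1}$ and along its meridian. The meridian gives a sphere $E$ of square $-1$, which we orient so that $[\Shat]=[\Shat_k]+[E]$. Blowing it down leaves $K_{k+1}$ with framing $0$. Thus
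\[
W=B\cup P_{k+1},\qquad B=([0,1]\times M_{k+1})\#\CPbar .
\]
Since $\omega$ vanishes on $X_k$, we have $\int_E\omega=\int_{\Shat}\omega=1$. The disks defining the forms on $P_k$ and on $P_{k+1}$ both have boundary $\eta$. Both lie in the complement of $[0,1]\times M^\circ$ in $W$, which is a disk bundle over $E$, so they differ in homology by a multiple of $[E]$. By (a), we may therefore replace $\omega$ by the chosen form on $P_{k+1}$ plus a form supported in the interior of $B$ with integral $1$ over $E$.

An extension of $\s$ over $W$ is determined by $\langle c_1,[E]\rangle$. Let $\ft_\pm$ be the extensions for which this number is $\pm1$. They differ by a class dual to $\pm[E]$, and they restrict on $X_k$ to $\fu_a$ and $\fu_b$. By (b) and (c), their restrictions to $B$ each induce the identity up to $\doteq$, and together they induce multiplication by $1+T$. Now apply the composition law to both decompositions of $W$, for each of the sets $\{\ft_+\}$, $\{\ft_-\}$ and $\{\ft_+,\ft_-\}$. This gives
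\[
G_ka_k\doteq G_{k+1},\qquad G_kb_k\doteq G_{k+1},\qquad G_k(a_k+b_k)\doteq(1+T)G_{k+1}.
\]
The first two relations provide $p$ and $q$. If $G_{k+1}\neq0$, the third says that $T^p+T^q\doteq1+T$, so $|p-q|=1$. If $G_{k+1}=0$, any exponents will do.

The cobordism $Q_{k+1}\cup X_k$, read backwards, has the same handle description on $K_k\subset-M_k$. It is therefore $Q_k$ followed by $([0,1]\times M_k)\#\CPbar$, and the same argument gives the relations for $F_k$.
\end{proof}

We will twice combine this lemma with the following observation.
\begin{equation}\label{obs}
\text{If $I\subset\Lambda$ is a finite-dimensional $\F$-subspace and $T^{\pm1}I\subset I$, then $I=0$.}
\end{equation}
Here either sign suffices, since for $\lambda\ne0$ the elements $T^m\lambda$, $m\in\Z$, are linearly independent over $\F$.

Contact geometry enters through the next lemma, which involves no twisted coefficients. It is proved in Section \ref{knotsec}.

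\begin{lemma}\label{kerlemma}
If $\xi_k$ is overtwisted, then $\ker a_k\subset\ker b_k$.
\end{lemma}

\begin{prop}\label{vanishprop}
If $\xi_k$ is overtwisted, then $F_k=0$.
\end{prop}

\begin{proof}
By Lemma \ref{kerlemma}, $b_k=\theta a_k$ for some $\F$-linear map $\theta\colon V_k\to V_k$. Lemma \ref{blowlemma} then gives $\theta F_k=T^{q'-p'}F_k$. Consider
\[
J=\{\ell(F_k(1)) : \ell\in\mathrm{Hom}_\F(V_k,\F)\}\subset\Lambda .
\]
This $\F$-subspace is finite-dimensional, because $F_k(1)$ is a finite sum of tensors. Replacing $\ell$ by $\ell\theta$ shows that $T^{q'-p'}J\subset J$. By \eqref{obs} we have $J=0$, and so $F_k(1)=0$.
\end{proof}

\begin{theorem}\label{basicthm}
If $n\geq1$ and $\xi_n$ is overtwisted, then the cokernel of $U$ on $HF^+(-Y,\s_0)$ has dimension at least $n$.
\end{theorem}

\begin{proof}
Let $I_k=G_k(V_k)$, an $\F$-subspace of $\Lambda$. Since $G_kU=UG_k=0$, it is a quotient of $V_k/UV_k$, and in particular it is finite-dimensional.

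By Proposition \ref{vanishprop}, $F_n=0$. As $\s$ extends uniquely over $P_{n-1}$ and $Q_n$, the exact sequence (d) shows that $G_{n-1}\neq0$. Hence $I_{n-1}\neq0$.

By Lemma \ref{blowlemma},
\[
I_k\supset G_ka_k(V_{k+1})+G_kb_k(V_{k+1})=T^pI_{k+1}+T^qI_{k+1}.
\]
If $I_{k+1}\neq0$, then \eqref{obs} shows that the two subspaces on the right are different, so $\dim I_k>\dim I_{k+1}$. Descending from $k=n-1$, we obtain $\dim V_0/UV_0\geq\dim I_0\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each \spinc\ structure $\ft$, the $\F[U]$-module $HF^+(-Y,\ft)$ is the direct sum of a finite-dimensional module and some number $r_\ft$ of copies of $\F[U,U^{-1}]/\F[U]$. The exact sequence relating $\HFhat$ and $HF^+$ gives
\begin{equation}\label{count}
\dim\HFhat(-Y,\ft)=\dim\ker U+\dim\coker U=2\dim\coker U+r_\ft .
\end{equation}
There are $|\mathrm{Tor}\,H_1(Y;\Z)|$ torsion structures $\ft$. Each has $HF^\infty(-Y,\ft)\neq0$, and hence $r_\ft\geq1$ (see \cite[Section 10]{Two} and \cite{Lidman,Mark}). Also $\dim\HFhat(-Y)=\dim\HFhat(Y)$ by duality \cite[Proposition 2.5]{Two}. Summing \eqref{count} over $\ft$ shows that the cokernel of $U$ on $HF^+(-Y)$ has dimension at most $N_Y$. In particular $N_Y\geq0$, and by Theorem \ref{basicthm}, $\xi_n$ cannot be overtwisted when $n>N_Y$.
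\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $n=\lfloor N_Y\rfloor+1$. Then $\xi_n$ is tight, so $\tau(\phi)+n\geq0$ by \eqref{tauprops} and the theorem of Honda, Kazez, and Mati\'c. Thus $\tau(\phi)\geq-N_Y-1$. The open book $(S,\phi^{-1})$ describes $-Y$, and $N_{-Y}=N_Y$, so the same reasoning gives $-\tau(\phi)\geq-N_Y-1$.
\end{proof}

\begin{remark}
Only one \spinc\ structure occurs in Theorem \ref{basicthm}. Both theorems therefore hold with $N_Y$ replaced by the largest dimension of the cokernel of $U$ on a single summand $HF^+(\pm Y,\ft)$, which is an integer. By \eqref{count}, for a rational homology sphere this gives the sharper constant $\max_\ft\frac12(\dim\HFhat(Y,\ft)-1)$ that is also found in \cite{HM}.
\end{remark}

\section{Knot Floer Homology and the Contact Invariant}\label{knotsec}

It remains to prove Lemma \ref{kerlemma}. We use the original definition of the contact invariant and its vanishing theorem \cite[Theorems 1.1, 1.3, 1.4 and Definition 1.2]{Contact}. Let $L$ be a fibered knot of genus $g$ in a $3$-manifold $Y'$. The knot Floer homology of $(-Y',L)$ vanishes in Alexander gradings of absolute value greater than $g$ \cite{Knots}. The subcomplex of $\widehat{CF}(-Y')$ at filtration level $\leq-g$ has homology $\F$. The image of its generator in $\HFhat(-Y')$ is the contact invariant, which is zero if the contact structure is overtwisted. Reversing $L$ only reverses the coorientation of the contact planes, so in the overtwisted case this vanishing holds for both orientations of $L$.

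\begin{proof}[Proof of Lemma \ref{kerlemma}]
Take the usual admissible triple $(\Sigma,\boldsymbol\alpha,\boldsymbol\gamma,\boldsymbol\beta,w,z)$ for $X_k$, as in \cite[Section 4]{Knots}. Here $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w,z)$ represents $K_k\subset M_k$, with $w$ and $z$ on the two sides of the meridian. The curves $\boldsymbol\gamma$ are obtained by replacing the meridian with the $(+1)$-framed longitude. The short arc from $w$ to $z$ misses $\boldsymbol\alpha$ and $\boldsymbol\gamma$, so the two basepoints define the same complex $CF^+(M_{k+1})$.

Write $A$ for the Alexander grading. For a triangle $\psi\in\pi_2(\x,\Theta,\y)$, the Chern class formula of \cite[Section 4]{Knots} (compare \cite[Theorem 2.3]{Integer}) reads
\begin{equation}\label{chern}
\begin{aligned}
\langle c_1(\s_w(\psi)),[\Shat_k]\rangle&=2\big(A(\y)+n_z(\psi)-n_w(\psi)\big)-1,\\
\langle c_1(\s_z(\psi)),[\Shat_k]\rangle&=2\big(A(\y)+n_z(\psi)-n_w(\psi)\big)+1.
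\end{aligned}
\end{equation}
We label $w$ and $z$ so that these signs are correct for our orientation of $\Shat_k$. Interchanging the two basepoints reverses $K_k$ and negates $A$.

Let $C=CFK^\infty(M_k,K_k,\s_k)$, with generators $[\y,i,j]$ satisfying $j-i=A(\y)$. Let $C'=C/C\{i<0,\ j<g-1\}$, and consider the projections
\[
v\colon C'\to C\{i\geq0\},\qquad h\colon C'\to C\{j\geq g-1\}.
\]
Their targets are $CF^+(M_k,\s_k)$, computed with the basepoints $w$ and $z$, respectively. By \eqref{chern}, a triangle has $\s_w(\psi)=\fu_a$ exactly when it has $\s_z(\psi)=\fu_b$, and in that case $A(\y)=g-1+n_w(\psi)-n_z(\psi)$. Counting such triangles of index zero defines a chain map $\Psi\colon CF^+(M_{k+1},\s_{k+1})\to C'$,
\[
\Psi[\x,i]=\sum_{\y,\psi}\#\mathcal M(\psi)\,[\y,\ i-n_w(\psi),\ i+g-1-n_z(\psi)].
\]
By definition, $v\Psi$ is the map of $(X_k,\fu_a)$ with basepoint $w$, and $h\Psi$ is the map of $(X_k,\fu_b)$ with basepoint $z$. So $a_k=v_*\Psi_*$, while $b_k$ agrees with $h_*\Psi_*$ up to the isomorphism of the target that moves the basepoint. It therefore suffices to show that $\ker v_*\subset\ker h_*$.

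A class in $\ker v_*$ is represented by a cycle in $\ker v=C\{i<0,\ j\geq g-1\}$. This complex contains the subcomplex
\[
D=C\{i<0,\ j=g-1\}.
\]
The quotient $C\{i<0,\ j\geq g\}$ is finite-dimensional. It is filtered with graded pieces that compute knot Floer homology in Alexander gradings $j-i>g$, so it is acyclic. We may thus take the cycle to lie in $D$.

The restriction of $h$ to $D$ factors as
\[
D\subset C\{j=g-1\}\subset C\{j\geq g-1\}.
\]
The middle term is $\widehat{CF}(M_k,\s_k)$ with basepoint $z$, and $D$ is spanned by its generators with $A\geq g$. In other words, $D$ is the $\s_k$ summand of filtration level $\leq-g$ for the reverse of $K_k$. Since $\xi_k$ is an overtwisted structure on $-M_k$, the first inclusion is zero on homology. Hence $h_*$ kills the class.
\end{proof}

\begin{remark}
One might hope to obtain Proposition \ref{vanishprop} by identifying the image of $F_k$ with the span of the contact class, as in \cite[Lemma 2.1]{HM}, which follows \cite[Proposition 3.1]{Contact}. We have avoided this, because in general $F_k(1)$ has further terms. Indeed, suppose that $F_{k+1}(1)=c\otimes\lambda$ with $c\in V_{k+1}$ and $\lambda\neq0$. Then Lemma \ref{blowlemma} gives $T^{q'}a_k(c)=T^{p'}b_k(c)$, which forces $a_k(c)=0$ and $F_k=0$. For $Y=S^3$, however, $G_0=0$, and so $F_1\neq0$ by (d). Thus $F_2(1)$ is not of that form.
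\end{remark}

\end{document}
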